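\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Almost all real multiquadratic fields have totally positive fundamental units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
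\maketitle

\begin{abstract}
We determine the unit group of almost every multiquadratic number field of any given degree. In particular, for every $t$ and for $100\%$ of the real multiquadratic fields of degree $2^t$, ordered by discriminant, the fundamental units of the quadratic subfields are totally positive and form a system of fundamental units.
\end{abstract}

\section{Introduction}

The units of the quadratic subfields of a multiquadratic field $K$ generate a subgroup of finite index in the unit group of $K$. Finding this index is a classical problem, because it is the unknown factor in the formula relating the class number of $K$ to those of its quadratic subfields. Kuroda \cite{Kur43} listed the possible unit groups of real biquadratic fields, Kubota \cite{Kub56} showed that each of them occurs infinitely often, and Wada \cite{Wad66} gave an algorithm for fields of any degree. Explicit answers in degree $8$ continue to be worked out for families with few ramified primes; see for example \cite{CE26}. Statistical results have been obtained for certain families of biquadratic fields \cite{CM19, Mil20}.

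A closely related problem concerns the signs of units. Dummit and Voight \cite{DV18} predict that among totally real $S_n$-fields of odd degree $n$, those with a totally positive system of fundamental units are rare: about one in five million when $n=5$. Infinitely many cyclic cubic fields with this property are known \cite{BVV19}. Dummit and Kisilevsky \cite{DK19} constructed infinitely many biquadratic examples, and proved that the number of totally positive units that are independent modulo squares is unbounded among multiquadratic fields. As far as we know, it has remained open whether multiquadratic fields with a totally positive system of fundamental units exist in every degree $2^t$, and the typical value of the unit index has not been determined.

We answer both questions. By Corollary \ref{cor:absolute}, the proportion of real multiquadratic fields of degree $2^t$ and discriminant at most $X$ that have unit index $1$ and a totally positive system of fundamental units is $1-O((\log X)^{-1/4+\epsilon})$. This is a special case of Theorem \ref{thm:main}, which also treats imaginary fields and fields containing a prescribed real subfield. In Section 2 we use a lemma of Kubota to show that an extra unit forces a relation among divisors of the discriminants of the quadratic subfields. In Section 3 we count such relations by the character sum method of Heath-Brown \cite{HB93} and Fouvry and Kl\"uners \cite{FK07}, which has been applied to class groups of biquadratic fields in \cite{FKP22}. The new ingredient is Lemma \ref{lem:linear}, which shows that our sum has no main term. Section 4 contains the consequences for signatures and class numbers.

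\section{Multiquadratic fields, quadratic units, and Hilbert symbols}

We write $E_K$ for the unit group of the ring of integers of a number field $K$, and $\varepsilon_d>1$ for the fundamental unit of a real quadratic field $\Q(\sqrt d)$. A \emph{multiquadratic field} is a subfield of $\mathbb{C}$ generated by finitely many square roots of rational numbers; the field $\Q$ is allowed. For such a field put
\[
\Delta(K) := (\Q^*\cap K^{*2})/\Q^{*2}.
\]
Classes in $\Q^*/\Q^{*2}$ are identified with the squarefree integers representing them. The Hilbert symbol at $p$ is $(\cdot,\cdot)_p$, the M\"obius function is $\mu$, and $\omega(n)$ is the number of primes dividing $n$.

Throughout Sections 2 and 3, $F$ is a fixed real multiquadratic field and $t\geq 1$ is a fixed integer. Implied constants may depend on both. Let $\fam$ be the set of multiquadratic fields $K\supset F$ with $[K:F]=2^t$, and let $\fam^+$ and $\fam^-$ be the subsets of real and imaginary fields. For $K\in\fam$ define
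\[
E'_K := E_F\cdot\langle \varepsilon_d : d\in\Delta(K)\setminus\Delta(F),\ d>0\rangle .
\]
Our aim is to prove that $E_K=E_K'$ for almost all $K$.

Let $S$ be the set of primes dividing $6\disc F$, and let $\Sigma$ be the finite subgroup of $\Q^*/\Q^{*2}$ generated by $-1$ and $S$. It contains $\Delta(F)$. Consider the $\F_2$-vector spaces
\[
\Gamma := \Delta(F)\oplus\F_2^t, \qquad G:=\Hom(\Gamma,\F_2),
\]
and write $\chi(\lambda)\in\F_2$ for the pairing of $\chi\in\Gamma$ with $\lambda\in G$. Let $V$ be the set of nonzero elements of $G$ that vanish on $\Delta(F)$. Then $\#V=2^t-1$, and $\chi\in\Delta(F)$ if and only if $\chi(v)=0$ for all $v\in V$.

A \emph{labelling} of $K\in\fam$ is an isomorphism $\Gamma\to\Delta(K)$, $\chi\mapsto d_\chi$, that is the identity on $\Delta(F)$. Suppose one has been chosen. If a prime $p\notin S$ ramifies in $K$, then $\chi\mapsto\ord_p d_\chi \bmod 2$ is an element of $V$, which we call the \emph{type} of $p$. Let $n_v$ be the product of the primes of type $v$, and put $n(K):=\prod_{v\in V}n_v$. Then
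\begin{equation}\label{eq:param}
d_\chi=\delta_\chi d'_\chi, \qquad d'_\chi:=\prod_{\chi(v)=1}n_v,
\end{equation}
where $\delta\colon\Gamma\to\Sigma$ is a homomorphism extending the inclusion of $\Delta(F)$. There are finitely many such $\delta$, and the labelled field is determined by $\delta$ and the tuple $(n_v)$.

\begin{definition}
A tuple $(n_v)_{v\in V}$ of pairwise coprime positive squarefree integers prime to $S$ is \emph{degenerate} if there are $v\in V$ and $\theta\in\Sigma\setminus\{1\}$ such that $\leg{\theta}{p}=1$ for every prime $p\mid n_v$. A field $K\in\fam$ is \emph{degenerate} if its tuple is.
\end{definition}

A change of labelling permutes the $n_v$, so this is a property of $K$. Note that a tuple with some $n_v=1$ is degenerate.

We will use two standard mean value estimates \cite[Chapters III.3 and II.5]{Ten15}. If $f$ is multiplicative and $0\leq f(p)\leq\kappa$ for all primes $p$, then for $X\geq2$
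\begin{equation}\label{eq:upper}
\sum_{n\leq X}\mu^2(n)f(n)\ll_\kappa\frac{X}{\log X}\exp\Big(\sum_{p\leq X}\frac{f(p)}{p}\Big).
\end{equation}
If $\kappa$ is a positive integer, then the sum of $\mu^2(n)\kappa^{\omega(n)}$ over the $n\leq X$ prime to $S$ has order of magnitude $X(\log X)^{\kappa-1}$.

\begin{lemma}\label{lem:count}
Let $X$ be sufficiently large.
\begin{enumerate}[(a)]
\item The number of degenerate $K\in\fam$ with $n(K)\leq X$ is $O(X(\log X)^{2^t-5/2})$.
\item Each of $\fam^+$ and $\fam^-$ contains $\gg X(\log X)^{2^t-2}$ fields with $n(K)\leq X$.
\item For $K\in\fam$ we have $|\disc K|\asymp n(K)^{[K:\Q]/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$ and $\theta\neq1$. The number of tuples with product $n$ in which $\leg{\theta}{p}=1$ for all $p\mid n_v$ is at most $\mu^2(n)f(n)$, where $f$ is multiplicative, $f(p)=2^t-1$ if $p$ splits in $\Q(\sqrt\theta)$, and $f(p)=2^t-2$ otherwise. By \eqref{eq:upper} and Mertens' theorem for arithmetic progressions, there are $O(X(\log X)^{2^t-5/2})$ degenerate tuples with product at most $X$. This proves (a).

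The total number of tuples with product at most $X$ is $\sum\mu^2(n)(2^t-1)^{\omega(n)}$, the sum being over $n\leq X$ prime to $S$. Hence $\gg X(\log X)^{2^t-2}$ of them are non-degenerate. For a non-degenerate tuple and any $\delta$, formula \eqref{eq:param} defines an injective homomorphism $\Gamma\to\Q^*/\Q^{*2}$, and so a labelled field in $\fam$. The field is real if $\delta$ is trivial on $\F_2^t$, and imaginary if $\delta$ takes the value $-1$. Each field has a bounded number of labellings, so (b) follows.

Finally, a prime dividing $n(K)$ is tamely ramified with index $2$, so its exponent in $\disc K$ is $[K:\Q]/2$. The exponent of a prime $\ell\in S$ is bounded in terms of $\ell$ and $[K:\Q]$. This gives (c).
\end{proof}

The next proposition replaces a quadratic unit, modulo squares, by a rational integer. It is due to Kubota; see also \cite[Section 2]{DK19}.

\begin{proposition}[\cite{Kub56}]\label{prop:kubota}
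Suppose that $\varepsilon_d$ has norm $1$, and let $m$ be the squarefree part of $\Tr\varepsilon_d+2$. Then $m>1$, the element $m\varepsilon_d$ is a square in $\Q(\sqrt d)$, the integer $m$ is a norm from $\Q(\sqrt d)$, and every odd prime dividing $m$ divides $d$.
\end{proposition}

\begin{proof}
The norm of $1+\varepsilon_d$ is the positive integer $\Tr\varepsilon_d+2$, and
\[
(1+\varepsilon_d)^2=\varepsilon_d(\Tr\varepsilon_d+2).
\]
So $m$ is a norm and $m\varepsilon_d$ is a square. Since $\varepsilon_d$ is not a square, $m\neq1$. Since $m$ generates the square of an ideal, its prime factors ramify in $\Q(\sqrt d)$.
\end{proof}

For a labelled field $K$, let $\Gamma^+$ be the set of $\chi\in\Gamma\setminus\Delta(F)$ with $d_\chi>0$. For $\chi\in\Gamma^+$ we abbreviate $\varepsilon_{d_\chi}$ to $\varepsilon_\chi$. When this unit has norm $1$, we write $m_\chi$ for the integer of Proposition \ref{prop:kubota} and factor it as
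\[
m_\chi=\beta_\chi m'_\chi,
\]
with $\beta_\chi\in\Sigma$ positive and $m'_\chi$ a positive divisor of $d'_\chi$.

\begin{proposition}\label{prop:relation}
Let $K\in\fam$ be labelled and non-degenerate.
\begin{enumerate}[(a)]
\item For every $\chi\in\Gamma^+$, the unit $\varepsilon_\chi$ has norm $1$, and $m'_\chi\notin\{1,d'_\chi\}$.
\item If $E_K\neq E'_K$, then there are a nonempty set $A\subseteq\Gamma^+$ and an element $\psi\in\Gamma$ such that
\begin{equation}\label{eq:relation}
\sum_{\chi\in A}\ord_p m_\chi\equiv\psi(v)\pmod 2
\end{equation}
for every $v\in V$ and every prime $p$ of type $v$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $v\in V$ with $\chi(v)=1$. If $\theta\in\Sigma$ is a norm from $\Q(\sqrt{d_\chi})$, then $\leg{\theta}{p}=(\theta,d_\chi)_p=1$ for all $p\mid n_v$, and so $\theta=1$ by non-degeneracy. In particular $-1$ is not a norm, and $\varepsilon_\chi$ has norm $1$. If $m'_\chi=1$, then $m_\chi>1$ is a norm lying in $\Sigma$. If $m'_\chi=d'_\chi$, then $-m_\chi d_\chi<0$ is a norm whose square class lies in $\Sigma$. Both are impossible.

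(b) Every $n_v$ exceeds $1$, so $d_\chi$ has a prime factor outside $S$ whenever $\chi\notin\Delta(F)$. As $F$ is real and $3\in S$, the field $K$ contains neither $\sqrt{-1}$ nor $\sqrt{-3}$. Hence $E'_K$ contains the units of every subfield of degree at most $2$. For each character $\rho\colon\Gal(K/\Q)\to\{\pm1\}$ put $e_\rho=\sum_\sigma\rho(\sigma)\sigma$. If $\eta\in E_K$, then $\eta^{e_\rho}$ is fixed by $\ker\rho$, so it lies in $E_K'$. Since $\sum_\rho e_\rho=[K:\Q]$, the quotient $E_K/E'_K$ is a $2$-group.

Suppose it is nontrivial, and choose $\eta\in E_K\setminus E'_K$ with $\eta^2\in E'_K$. After multiplying $\eta$ by an element of $E'_K$, we have
\[
\eta^2=\xi\prod_{\chi\in A}\varepsilon_\chi
\]
for some $\xi\in E_F$ and $A\subseteq\Gamma^+$. By Proposition \ref{prop:kubota}, the element $\xi\prod_{\chi\in A}m_\chi$ of $F$ is a square in $K$. By Kummer theory it lies in $d_\psi F^{*2}$ for some $\psi\in\Gamma$. A prime $p\notin S$ is unramified in $F$, so taking valuations at a prime of $F$ above $p$ gives \eqref{eq:relation}.

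If $A$ were empty, then \eqref{eq:relation} would give $\psi(v)=0$ for all $v\in V$, that is, $\psi\in\Delta(F)$. Then $\xi$ would be a square in $F$ and $\eta$ would lie in $E_F$, contrary to its choice.
\end{proof}

\begin{example}
Let $F=\Q$ and $K=\Q(\sqrt{21},\sqrt{55})$. The three quadratic units
\[
\tfrac12(5+\sqrt{21}),\qquad 89+12\sqrt{55},\qquad 34+\sqrt{1155}
\]
have norm $1$, and their integers $m$ are $7$, $5$ and $70$. The nonempty products of these have square classes $7,5,70,35,10,14,2$, none of which lies in $\Delta(K)=\{1,21,55,1155\}$. Arguing as in (b), we find that $E_K=E'_K$. For $\Q(\sqrt{15},\sqrt{35})$, on the other hand, the units $4+\sqrt{15}$ and $6+\sqrt{35}$ have $m=10$ and $m=14$. As $10\cdot14=2^2\cdot35$, their product is a square in that field.
\end{example}

\section{Counting fields with an extra unit}

To each non-degenerate labelled field with $E_K\neq E'_K$, Proposition \ref{prop:relation} attaches the data $\delta$, $A$, $\psi$ and $(\beta_\chi)_{\chi\in A}$. There are finitely many possibilities for these. Until the end of the proof of Proposition \ref{prop:bound} we fix one of them, with $A$ nonempty, and let $N(X)$ be the number of non-degenerate labelled fields with $n(K)\leq X$ that give rise to it.

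We begin by describing the index set of a character sum. For $v\in V$ put $A_v:=\{\chi\in A:\chi(v)=1\}$, and define
\[
W_v:=\Big\{(v,x,y): x,y\in\F_2^{A_v},\ \sum_{\chi\in A_v}x_\chi=\psi(v)\Big\},\qquad W:=\bigsqcup_{v\in V}W_v.
\]
For $u=(v,x,y)$ and $u'=(v',x',y')$ in $W$, set
\begin{gather*}
w(u):=2^{-\#A_v},\qquad \theta_u:=\prod_{\chi\in A_v}\big(\beta_\chi(-\delta_\chi)^{x_\chi}\big)^{y_\chi}\in\Sigma,\\
\Phi(u,u'):=\sum_{\chi\in A_v\cap A_{v'}}y_\chi(x_\chi+x'_\chi)\in\F_2.
\end{gather*}
The \emph{weight} of $U\subseteq W$ is $w(U):=\sum_{u\in U}w(u)$. We call $R\subseteq W$ \emph{mixed} if for each $\chi\in A$ the coordinate $x_\chi$ takes both values $0$ and $1$ on those elements of $R$ for which it is defined. Any set containing a mixed set is mixed.

\begin{lemma}\label{lem:sum}
We have $N(X)\leq T(X)$, where
\begin{equation}\label{eq:T}
T(X):=\sum_{(D_u)}\ \prod_{u\in W}\Bigg(w(u)^{\omega(D_u)}\leg{\theta_u}{D_u}\prod_{u'\neq u}\leg{D_{u'}}{D_u}^{\Phi(u,u')}\Bigg).
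\end{equation}
The sum is over the tuples $(D_u)_{u\in W}$ of pairwise coprime positive squarefree integers prime to $S$ such that $\prod_uD_u\leq X$ and $\{u:D_u>1\}$ is mixed.
\end{lemma}

\begin{proof}
By a \emph{configuration} we mean a set of primes outside $S$ with product at most $X$, together with a pair $(v,x)$ for each of these primes, where $v\in V$, $x\in\F_2^{A_v}$ and $\sum_\chi x_\chi=\psi(v)$. A configuration determines integers $d_\chi=\delta_\chi d'_\chi$ and $m_\chi=\beta_\chi m'_\chi$ for $\chi\in A$. Here $d'_\chi$ is the product of the primes with $\chi\in A_v$, and $m'_\chi$ is the product of those among them with $x_\chi=1$.

A labelled field counted by $N(X)$ gives a configuration, in which $v$ is the type of $p$ and $x_\chi=\ord_pm_\chi$. The condition on $\sum x_\chi$ is \eqref{eq:relation}. This configuration determines the labelled field. It satisfies $m'_\chi\notin\{1,d'_\chi\}$ for all $\chi\in A$ by Proposition \ref{prop:relation}, and all of the symbols $(m_\chi,d_\chi)_p$ equal $1$ by Proposition \ref{prop:kubota}. Therefore
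\begin{equation}\label{eq:indicator}
N(X)\leq\sum\ \prod_p\ \prod_{\chi\in A_v}\frac{1+(m_\chi,d_\chi)_p}{2},
\end{equation}
where the sum is over the configurations with $m'_\chi\notin\{1,d'_\chi\}$ for all $\chi\in A$, and $p$ runs over the primes of the configuration, with pair $(v,x)$.

Let $\chi\in A_v$. Since $(-d_\chi,d_\chi)_p=1$, we may replace $m_\chi$ in the Hilbert symbol by $m_\chi(-d_\chi)^{x_\chi}$, which has even valuation at $p$. This gives
\[
(m_\chi,d_\chi)_p=\leg{\beta_\chi(-\delta_\chi)^{x_\chi}}{p}\prod_{p'}\leg{p'}{p}^{x_\chi+x'_\chi},
\]
where $p'$ runs over the other primes of the configuration whose pair $(v',x')$ has $\chi\in A_{v'}$. The factor belonging to $p$ in \eqref{eq:indicator} equals
\[
2^{-\#A_v}\sum_{y\in\F_2^{A_v}}\ \prod_{\chi\in A_v}(m_\chi,d_\chi)_p^{y_\chi}.
\]
Multiplying out amounts to choosing a vector $y$ for each prime. Let $D_u$ be the product of the primes with $(v,x,y)=u$. Two primes dividing the same $D_u$ contribute no symbol between them, as they have the same $x$. The condition on the $m'_\chi$ says exactly that $\{u:D_u>1\}$ is mixed. Thus the right side of \eqref{eq:indicator} is $T(X)$.
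\end{proof}

In the terminology of \cite{HB93}, two indices $u,u'$ are \emph{linked} if
\[
L(u,u'):=\Phi(u,u')+\Phi(u',u)=\sum_{\chi\in A_v\cap A_{v'}}(x_\chi+x'_\chi)(y_\chi+y'_\chi)
\]
equals $1$. Linked indices produce cancellation in \eqref{eq:T}, and so do indices with $\theta_u\neq\pm1$. The following lemma shows that one of these sources of cancellation is present whenever the trivial bound is too weak.

\begin{lemma}\label{lem:linear}
Let $U\subseteq W$ have weight greater than $2^t-5/4$. Suppose that no two elements of $U$ are linked and that $\theta_u\in\{\pm1\}$ for all $u\in U$. Then the set of indices in $W$ that are linked to no element of $U$ is not mixed.
\end{lemma}

\begin{proof}
Put $U_v:=U\cap W_v$, and regard it as a subset of the vector space $H_v$ of all pairs $(x,y)\in\F_2^{A_v}\times\F_2^{A_v}$. On $H_v$ we have the quadratic form $Q(x,y)=\sum_\chi x_\chi y_\chi$, whose polar form
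\[
b(a,a'):=Q(a+a')+Q(a)+Q(a')
\]
is nondegenerate. For $u,u'\in W_v$ we have $L(u,u')=Q(u+u')$.

\medskip\noindent\emph{Step 1: each $U_v$ nearly fills a coset of a maximal isotropic subspace.}
Suppose that $U_v$ contains an element $u_v$, and let $\Lambda_v$ be the span of the vectors $u+u_v$ with $u\in U_v$. The form $Q$ vanishes on these vectors and on their pairwise sums, so $b$ vanishes on $\Lambda_v\times\Lambda_v$. Hence $\dim\Lambda_v\leq\#A_v$ and $w(U_v)\leq1$. Since $\#V=2^t-1$, the hypothesis on $w(U)$ now forces $w(U_v)>3/4$ for every $v\in V$. It follows that every $U_v$ is nonempty, that $\dim\Lambda_v=\#A_v$, and that $U_v$ contains more than three quarters of the points of $u_v+\Lambda_v$. In particular $\Lambda_v=\Lambda_v^\perp$ with respect to $b$.

A nonzero polynomial function of degree at most $2$ on an affine space over $\F_2$ is nonzero on at least a quarter of the points (this is the minimum distance of the second order Reed--Muller code). We deduce:
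\begin{quote}
$(*)$ A polynomial of degree at most $2$ on $H_v$ that vanishes on $U_v$ vanishes on $u_v+\Lambda_v$. Taking second differences, the polar form of its quadratic part then vanishes on $\Lambda_v\times\Lambda_v$.
\end{quote}

\noindent\emph{Step 2: $\Lambda_v$ is the subspace $x=0$.}
For $\lambda\in G$, let $P_\lambda$ be the endomorphism of $H_v$ that multiplies each coordinate pair $(x_\chi,y_\chi)$ by $\chi(\lambda)$. The quadratic form
\[
Q_\lambda(x,y):=\sum_{\chi\in A_v}\chi(\lambda)x_\chi y_\chi
\]
has polar form $b(P_\lambda a,a')$. So by $(*)$, if $Q_\lambda$ agrees on $U_v$ with a polynomial of degree at most $1$, then $P_\lambda\Lambda_v\subseteq\Lambda_v^\perp=\Lambda_v$. We apply this to two kinds of $\lambda$.

First let $\lambda=v'\in V$, and choose $u'\in U_{v'}$. The function $u\mapsto L(u,u')$ vanishes on $U_v$, and it differs from $Q_{v'}$ by a polynomial of degree at most $1$.

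Next, for $\ell\in S$, let $\lambda_\ell\in G$ be the map $\chi\mapsto\ord_\ell\delta_\chi\bmod2$. Then
\[
\ord_\ell\theta_u\equiv Q_{\lambda_\ell}(x,y)+\sum_{\chi\in A_v}y_\chi\ord_\ell\beta_\chi\pmod 2,
\]
and this vanishes on $U_v$ because $\theta_u=\pm1$ there.

The elements of $V$ and the $\lambda_\ell$ together span $G$. Indeed, if $\chi\in\Gamma$ is killed by $V$, then $\chi\in\Delta(F)$ and $\delta_\chi=\chi$. If it is also killed by every $\lambda_\ell$, then it is the class of $\pm1$, and the minus sign is excluded because $F$ is real. As $P_\lambda$ is linear in $\lambda$, the subspace $\Lambda_v$ is stable under every $P_\lambda$.

Distinct elements of $A_v$ are separated by $G$. Hence, for each $\chi\in A_v$, the projection of $H_v$ onto the coordinate plane $(x_\chi,y_\chi)$ is a product of operators of the form $P_\lambda$ or $1+P_\lambda$, and it preserves $\Lambda_v$. By the definition of $W_v$, the $x$-coordinates of any vector in $\Lambda_v$ sum to zero. Applying this to the projections of the vector shows that each $x_\chi$ is zero. Comparing dimensions, we obtain $\Lambda_v=\{(x,y):x=0\}$.

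\medskip\noindent\emph{Step 3: conclusion.}
Choose $\chi_0\in A$. As $\chi_0\notin\Delta(F)$, it lies in $A_v$ for some $v\in V$. By Step 2 there is a vector $x^0$ such that $u_v+\Lambda_v=\{(x^0,y):y\in\F_2^{A_v}\}$. Let $u'=(v',x',y')$ be linked to no element of $U$. By $(*)$,
\[
\sum_{\chi\in A_v\cap A_{v'}}(x^0_\chi+x'_\chi)(y_\chi+y'_\chi)=0\qquad\text{for all }y\in\F_2^{A_v}.
\]
If $\chi_0\in A_{v'}$, then the coefficient of $y_{\chi_0}$ must vanish, so $x'_{\chi_0}=x^0_{\chi_0}$. Thus this coordinate takes only one value on the set in question.
\end{proof}

The cancellation itself is supplied by two known types of estimate. The first is a bilinear bound of Heath-Brown.

\begin{lemma}[{\cite[Lemma 4]{HB93}}]\label{lem:bilinear}
Let $a_m,b_n$ be complex numbers of modulus at most $1$, and let $M,N,X\geq1$. Then
\[
\sum_{m,n}a_mb_n\leg{n}{m}\ll MN\min(M,N)^{-1/32}
\]
uniformly in $X$, where the sum is over odd squarefree $m,n$ with $M<m\leq2M$, $N<n\leq2N$ and $mn\leq X$.
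\end{lemma}

The second follows from the Siegel--Walfisz theorem by isolating the largest prime factor, as in \cite{FK07}.

\begin{lemma}\label{lem:SW}
Fix $0<\gamma<1$, $B\geq1$ and $0<\kappa\leq1$. Let $X$ be large, let $\varphi$ be a non-principal Dirichlet character of modulus at most $(\log X)^B$, and let $r\leq X$ be a positive integer. Then for $\exp((\log X)^\gamma)\leq z\leq X$ we have
\[
\sum_{n\leq z,\ (n,r)=1}\mu^2(n)\kappa^{\omega(n)}\varphi(n)\ll_{\gamma,B}z(\log X)^{-B}.
\]
\end{lemma}

\begin{proof}
Put $P=\exp((\log X)^{\gamma/2})$. The number of $n\leq z$ with no prime factor larger than $P$ is $\ll z\exp(-\log z/(2\log P))$ by \cite[Theorem III.5.1]{Ten15}. This is small enough, since $\log z/\log P\geq(\log X)^{\gamma/2}$.

Write each remaining $n$ as $mp$, where $p>P$ is its largest prime factor. For fixed $m\leq z/P$, the prime $p$ runs over a subinterval of $(P,z/m]$, subject only to $p\nmid r$. The Siegel--Walfisz theorem states that for every fixed $C$ we have $\sum_{p\leq s}\varphi(p)\ll_C s(\log s)^{-C}$, provided the modulus of $\varphi$ is at most $(\log s)^C$. We apply it with $C=2(B+1)/\gamma$ and $s\geq P$, and find that the sum over $p$ is
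\[
\ll\frac zm(\log X)^{-B-1}+\log X.
\]
The second term accounts for the primes dividing $r$. Summing over $m\leq z/P$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:bound}
For every $\epsilon>0$ we have $T(X)\ll_\epsilon X(\log X)^{2^t-9/4+\epsilon}$.
\end{proposition}

\begin{proof}
We may assume that $\epsilon<1/4$. Put
\[
k=\#W,\qquad \gamma=\frac{\epsilon}{k+1},\qquad Y=(\log X)^{32(k+3)},\qquad Z=\exp((\log X)^\gamma),
\]
and take $X$ so large that $1<Y<Z$ and $Z^k\leq\sqrt X$. Divide the sum \eqref{eq:T} into at most $4^k$ pieces by specifying, for each $u$, which of the ranges
\[
\{1\},\qquad(1,Y],\qquad(Y,Z],\qquad(Z,\infty)
\]
contains $D_u$. On each piece the sets $R=\{u:D_u>1\}$ and $U=\{u:D_u>Z\}$ are constant, and $R$ is mixed. The only other conditions on the variables are that they be squarefree, pairwise coprime and prime to $S$, with product at most $X$. We estimate one piece. Since $t\geq1$, a bound of $O(X/\log X)$ is always sufficient.

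\medskip\noindent\emph{Case 1: $w(U)\leq2^t-5/4$.}
Fix the variables $D_u$ with $u\notin U$, and let $r\leq\sqrt X$ be their product. By \eqref{eq:upper}, the sum over the other variables has absolute value at most
\[
\sum_{n\leq X/r}\mu^2(n)w(U)^{\omega(n)}\ll\frac Xr(\log X)^{2^t-9/4}.
\]
The sum of $1/r$ over the fixed variables is $\ll(\log Z)^k\leq(\log X)^\epsilon$, which gives the stated bound.

\medskip\noindent\emph{Case 2: there are linked indices $u,u'$ with $D_u,D_{u'}>Y$.}
We may suppose that $\Phi(u,u')=1$ and $\Phi(u',u)=0$. Fix all other variables, and let $r$ be their product. The summand has the form
\[
a(D_u)\,b(D_{u'})\leg{D_{u'}}{D_u},\qquad |a|,|b|\leq1.
\]
The ranges of $D_u$ and $D_{u'}$, and their coprimality to $r$ and $S$, can be absorbed into $a$ and $b$. The Jacobi symbol vanishes unless they are coprime to each other. Cut both ranges into dyadic intervals starting at $Y$. Lemma \ref{lem:bilinear} bounds the sum over $D_uD_{u'}\leq X/r$ by $O((X/r)(\log X)^2Y^{-1/32})$. The sum of $1/r$ over the fixed variables is $O((\log X)^k)$, so the piece is $O(X/\log X)$.

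\medskip\noindent\emph{Case 3: neither of the above.}
Now $w(U)>2^t-5/4$ and no two elements of $U$ are linked. Since $R$ is mixed, Lemma \ref{lem:linear} shows that there is a $u\in U$ such that either $\theta_u\neq\pm1$ or $u$ is linked to an element of $R$.

Fix all variables except $D_u$ and let $r$ be their product. Let $q$ be the product of the $D_{u'}$ with $u'$ linked to $u$. As we are not in Case 2, we have $q\leq Y^k$. By quadratic reciprocity, $\leg{D_u}{D_{u'}}=\leg{\pm D_{u'}}{D_u}$ with a sign that depends only on $D_{u'}$. Up to a factor of modulus at most $1$ that is independent of $D_u$, the summand is therefore
\[
w(u)^{\omega(D_u)}\leg{\pm\theta_uq}{D_u},
\]
with a sign independent of $D_u$. The integer $q$ is squarefree and prime to $S$, and either $q>1$ or $\theta_u\neq\pm1$. So $\pm\theta_uq$ is not a square, and the symbol defines a non-principal character modulo $4q\prod_{\ell\in S}\ell$.

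Choose a constant $B\geq k+1$ such that $4Y^k\prod_{\ell\in S}\ell\leq(\log X)^B$ for large $X$. By Lemma \ref{lem:SW}, the sum over $Z<D_u\leq X/r$ is $O((X/r)(\log X)^{-B})$. Summing over the fixed variables, we again obtain $O(X/\log X)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $F$ be a real multiquadratic field, let $t\geq1$, and let $\epsilon>0$. Among the real multiquadratic fields $K\supset F$ with $[K:F]=2^t$ and $|\disc K|\leq X$, all but a proportion $O_{F,t,\epsilon}((\log X)^{-1/4+\epsilon})$ have both of the following properties.
\begin{enumerate}[(a)]
\item The fundamental unit of every real quadratic subfield of $K$ not contained in $F$ is totally positive.
\item These units, together with $E_F$, generate $E_K$.
\end{enumerate}
The same statement holds for the imaginary multiquadratic fields $K\supset F$ with $[K:F]=2^t$.
\end{theorem}

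\begin{proof}
A unit $\varepsilon_d>1$ of norm $1$ is totally positive, so every non-degenerate field satisfies (a) by Proposition \ref{prop:relation}(a). By Proposition \ref{prop:relation}(b), a non-degenerate field for which (b) fails is counted by $N(\cdot)$ for one of finitely many choices of data. Lemma \ref{lem:count}(a), Lemma \ref{lem:sum} and Proposition \ref{prop:bound} now show that the number of $K\in\fam$ with $n(K)\leq X'$ for which (a) or (b) fails is
\[
O\big(X'(\log X')^{2^t-9/4+\epsilon}\big).
\]
Put $X'=X^{2/(2^t[F:\Q])}$. By Lemma \ref{lem:count}(c) there are constants $c_1,c_2>0$ such that $n(K)\leq c_1X'$ implies $|\disc K|\leq X$, which in turn implies $n(K)\leq c_2X'$. The displayed bound therefore also holds for the exceptional fields with $|\disc K|\leq X$. By Lemma \ref{lem:count}(b), each of $\fam^+$ and $\fam^-$ contains $\gg X'(\log X')^{2^t-2}$ fields with $|\disc K|\leq X$. Dividing, and using $\log X'\asymp\log X$, we obtain the theorem.
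\end{proof}

\begin{remark}
For real biquadratic fields, the theorem says that all but one of the unit structures in the classification of Kuroda and Kubota have density zero, although each occurs infinitely often. We do not claim that the exponent $1/4$ is optimal. The implied constant is ineffective, because the Siegel--Walfisz theorem was used.
\end{remark}

\section{Signatures and class numbers of real multiquadratic fields}

The \emph{unit signature rank} $s(K)$ of a totally real field $K$ of degree $n$ is the dimension over $\F_2$ of the image of $E_K$ in $\{\pm1\}^n$ under the signs of the real embeddings. We have $s(K)=1$ exactly when $K$ has a totally positive system of fundamental units. The class number and the narrow class number are related by $h^+(K)=2^{n-s(K)}h(K)$.

\begin{corollary}\label{cor:absolute}
Let $t\geq1$ and $\epsilon>0$. For all but a proportion $O_{t,\epsilon}((\log X)^{-1/4+\epsilon})$ of the real multiquadratic fields $K$ of degree $2^t$ and discriminant at most $X$, the fundamental units of the $2^t-1$ quadratic subfields $k$ of $K$ form a totally positive system of fundamental units of $K$. For these fields,
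\[
h(K)=2^{-t(2^{t-1}-1)}\prod_kh(k)\qquad\text{and}\qquad h^+(K)=2^{2^t-1}h(K).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $F=\Q$. The $2^t-1$ quadratic units generate the free abelian group $E_K/\{\pm1\}$ of rank $2^t-1$, so they form a basis. They are totally positive, so $s(K)=1$. Finally, the class number formula for real multiquadratic fields \cite{Wad66} states that $h(K)=2^{-t(2^{t-1}-1)}[E_K:\prod_kE_k]\prod_kh(k)$, and the index is $1$.
\end{proof}

Allowing a general base field shows that a typical multiquadratic extension creates no new signatures.

\begin{corollary}
Let $F$ be a real multiquadratic field.
\begin{enumerate}[(i)]
\item For each $t\geq1$, we have $s(K)=s(F)$ for $100\%$ of the real multiquadratic fields $K\supset F$ with $[K:F]=2^t$, ordered by discriminant.
\item There is an infinite strictly increasing chain of real multiquadratic fields starting at $F$, all of which have unit signature rank $s(F)$.
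\end{enumerate}
In particular, there is a compositum of infinitely many real quadratic fields in which every unit is totally positive or totally negative.
\end{corollary}

\begin{proof}
If $K$ satisfies (a) and (b) of Theorem \ref{thm:main}, then every unit of $K$ is the product of a unit of $F$ and a totally positive unit. Every real embedding of $F$ extends to $K$, so $s(K)=s(F)$. This proves (i), and (ii) follows by applying (i) repeatedly with $t=1$. For the last statement, take the union of a chain starting at $\Q$.
\end{proof}

Thus a unit signature rank that occurs for one real multiquadratic field occurs infinitely often in every larger degree $2^t$. Dummit and Kisilevsky \cite{DK19} showed that each of the ranks $1,2,3,4$ occurs for infinitely many biquadratic fields, so these four ranks occur infinitely often in every degree $2^t\geq4$. Our method shows that extra units are absent and gives no way of producing them, so it does not decide the following.

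\begin{question}
Is every integer $s$ with $1\leq s\leq2^t$ the unit signature rank of a real multiquadratic field of degree $2^t$?
\end{question}

\end{document}
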